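\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Bold Play in the Dynamic Colonel Blotto Gladiator Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two teams of gladiators meet in successive duels. The strength of a defeated gladiator is lost, and after each duel the coaches may redistribute what remains. We prove that this game has pure optimal strategies for every contest success function of ratio form. If the impact of strength is superadditive, then in every state it is optimal for at least one team to stake everything it has, whatever the sizes and strengths of the teams. For Tullock's function this holds exactly when the exponent $\gamma$ is at least one. We also study large teams for every exponent. For $\gamma<1$ the value is asymptotically given by Huber's distribution, which is Gaussian in the limit for $\gamma<1/2$ and two-sided exponential for $\gamma>1/2$. For $\gamma=1$ a team of strength $x$ defeats one of strength $y\ge x$ with limiting probability $\frac12\e^{1-y/x}$. For $\gamma>1$ a limit exists, and for $\gamma\ge\log_2 3$ there is an exact formula for all team sizes.

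\bigskip
\noindent\emph{OR/MS subject classification}: Primary: games/group decisions--stochastic; secondary: probability--stochastic model applications.
\end{abstract}

\section{Introduction}

The \emph{Colonel Blotto game} of Borel (1921) asks how two opponents should divide fixed budgets among several battles. Its simultaneous version was studied by Gross and Wagner (1950), Roberson (2006), and many others. When battles take place one after another, a player can react to the results so far. Klumpp, Konrad, and Solomon (2019) showed that under majority rule, for a large class of contest success functions, this option goes unused: equilibrium spends the same amount on each battle. Anbarci, Cingiz, and Ismail (2023) obtained a proportional rule for additive prizes. Klumpp (2021) considered a tug of war, and Konrad (2018) studied resources that carry over in a best-of-three contest.

In the \emph{gladiator game} of Kaminsky, Luks, and Nelson (1984), each duel eliminates its loser and leaves the winner unharmed. Rinott, Scarsini, and Yu (2012) let the coaches allocate strength once, before the first duel, with strength $a$ beating strength $b$ with probability $a/(a+b)$. They proved that the stronger team divides its strength evenly, and that the weaker team does the same if it is not much weaker. They pointed to two problems beyond their methods. One is the game in which allocations can be revised as the duels unfold (their Remark~4.2). The other is the success function $a^\gamma/(a^\gamma+b^\gamma)$ of Tullock (1980) for general $\gamma$ (their Section~7).

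This paper treats the first problem, for every $\gamma$. The main results are:
\begin{enumerate}[(i)]
\item for every success function of ratio form, both coaches have pure optimal strategies, described by a common index;
\item if the impact of strength is superadditive, in particular if $\gamma\ge1$, then in every duel one of the coaches optimally puts his entire strength on one gladiator;
\item for $\gamma=1$ the value has a simple closed-form limit as the teams grow, and for $\gamma\ge\log_23$ it has an exact formula;
\item for $\gamma<1$ the limiting value is explicit, with a transition at $\gamma=1/2$ below which the right to reallocate is asymptotically worthless.
\end{enumerate}

Result (ii) is a two-person counterpart of the theorem of Dubins and Savage (1965) that \emph{bold play} is optimal in unfavorable red-and-black. Two-person versions of red-and-black were studied by Secchi (1997), Pontiggia (2005), and Chen (2012), who give conditions for bold and timid play to form an equilibrium. In those games the winner collects the stake, and the number of bets is unlimited. Here a lost stake is destroyed, and each team can lose only a given number of times. The proof of (ii) compares the two orders in which each team can lose one duel.

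We borrow two tools: the exponential lifetimes of Kaminsky, Luks, and Nelson (1984), and an inequality of Moore and Shannon (1956) from reliability theory.

Section~\ref{se:model} defines the game and Section~\ref{se:main} states the theorems. Section~\ref{se:ineq} collects the inequalities on which the asymptotic results rest. Proofs are in Section~\ref{se:proofs}. Section~\ref{se:mono} describes how optimal play varies with the state, and Section~\ref{se:comments} lists what remains open.

\section{The model}\label{se:model}

At the \emph{state} $(m,n,x,y)$, team $A$ has $m$ gladiators and total strength $x$, and team $B$ has $n$ gladiators and total strength $y$. A team with no gladiators or no strength has lost. The state is \emph{live} if neither team has lost.

Since strength can be redistributed before every duel, all that matters is the \emph{stake}, the strength given to the gladiator who fights next. At a live state the coaches simultaneously choose stakes $a\in(0,x]$ and $b\in(0,y]$. With probability
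\[
\frac{f(a)}{f(a)+g(b)}
\]
team $A$ wins the duel and the state becomes $(m,n-1,x,y-b)$. Otherwise it becomes $(m-1,n,x-a,y)$. The \emph{impact functions} $f,g$ are continuous and strictly increasing, with $f(0)=g(0)=0$. Strategies may be random and may depend on the whole history. The game is zero-sum and lasts at most $m+n-1$ duels. The payoff of $A$ is its probability of final victory.

Let $V_{m,n}(x,y)$ denote the value, equal to $0$ if $A$ has lost and to $1$ if $B$ has lost. When a live state is fixed, we write $V$ for its value and put
\[
v^-(a)=V_{m-1,n}(x-a,y),\qquad v^+(b)=V_{m,n-1}(x,y-b),
\]
\[
P(a,b)=\frac{f(a)v^+(b)+g(b)v^-(a)}{f(a)+g(b)}.
\]
A stake $a$ is \emph{optimal} if $P(a,b)\ge V$ for all $b$, and likewise for $B$. A team \emph{plays boldly} if it stakes all its strength. If both do so, $A$ wins with probability
\[
\pi=\frac{f(x)}{f(x)+g(y)}.
\]

The \emph{Tullock game} has $f(a)=g(a)=a^\gamma$ with $\gamma>0$. Its value depends on $x,y$ only through $x/y$, and $V_{m,n}(x,y)=1-V_{n,m}(y,x)$.

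\section{Main results}\label{se:main}

\begin{theorem}\label{th:index}
For all $f,g$ the game has a value, and both coaches have pure optimal strategies that depend only on the current state. The value is continuous in $(x,y)$, nondecreasing in $m$ and $x$, and nonincreasing in $n$ and $y$. At each live state,
\begin{equation}\label{eq:index}
\min_{0<a\le x}\frac{V-v^-(a)}{f(a)}=\min_{0<b\le y}\frac{v^+(b)-V}{g(b)}=:\lambda\ge0,
\end{equation}
and the optimal stakes are exactly the minimizers.
\end{theorem}

We call $\lambda$ the \emph{index} of the state. Recall that $f$ is superadditive if $f(a+a')\ge f(a)+f(a')$.

\begin{theorem}\label{th:bold}
Let $f$ and $g$ be superadditive. At every live state the following hold.
\begin{enumerate}[\rm(a)]
\item We have
\begin{equation}\label{eq:bold}
\lambda=\min\left\{\frac{V}{f(x)},\ \frac{1-V}{g(y)}\right\}.
\end{equation}
Bold play is optimal for $A$ if and only if $V\le\pi$, and for $B$ if and only if $V\ge\pi$. In particular it is always optimal for at least one team.
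\item Let $V^A=\inf_bP(x,b)$ and $V^B=\sup_aP(a,y)$. At least one of these equals $\pi$, and $V$ equals the other. Thus $V=V^A+V^B-\pi$.
\end{enumerate}
In the Tullock game, bold play is optimal for some team at every live state if and only if $\gamma\ge1$.
\end{theorem}

Part (b) replaces each stage game by two one-dimensional optimizations. By part (a) there is an equilibrium in which every duel has an outcome that ends the war. Play then follows a single deterministic sequence of states until it stops.

The remaining theorems concern the Tullock game. By symmetry, formulas need only be given for one of the teams.

\begin{theorem}\label{th:one}
Let $\gamma=1$. Uniformly in $0<x\le y$,
\[
V_{m,n}(x,y)=\tfrac12\,\e^{1-y/x}+O\!\left(\frac1m+\frac1n\right).
\]
\end{theorem}

For $\gamma<1$ spreading strength increases its total impact, and the relevant quantities are
\[
X=x^\gamma,\quad Y=y^\gamma,\quad E_A=m^{1-\gamma}X,\quad E_B=n^{1-\gamma}Y,\quad \sigma^2=\frac{E_A^2}{m}+\frac{E_B^2}{n}.
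\]
For $\nu>0$, let $H_{X,Y,\nu}$ be the distribution function whose density is positive and satisfies
\begin{equation}\label{eq:huber}
-\frac{H''(z)}{H'(z)}=\operatorname{median}\left\{-\frac1X,\ \frac z\nu,\ \frac1Y\right\}.
\end{equation}
The density has Gaussian shape on $[-\nu/X,\nu/Y]$ and exponential tails. It is an asymmetric form of the least favorable density of Huber (1964). For $\nu=0$, read the right side of \eqref{eq:huber} as $-1/X$ when $z<0$ and $1/Y$ when $z>0$. By Scheff\'e's lemma $H_{X,Y,\nu}$ is continuous in its parameters, in the uniform norm.

\begin{theorem}\label{th:small}
Let $0<\gamma<1$, and let $m,n\to\infty$ with $x/y$ in a compact subset of $(0,\infty)$. Then
\[
V_{m,n}(x,y)=H_{X,Y,\sigma^2}(E_A-E_B)+o(1).
\]
More explicitly:
\begin{enumerate}[\rm(a)]
\item if $\gamma<1/2$, then $V=\Phi\big((E_A-E_B)/\sigma\big)+o(1)$, where $\Phi$ is the standard normal distribution function;
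\item if $\gamma=1/2$, then $V=H_{\sqrt x,\sqrt y,\,x+y}(\sqrt{mx}-\sqrt{ny})+o(1)$;
\item if $\gamma>1/2$ and $E_A\le E_B$, then $V=\dfrac{X}{X+Y}\,\e^{(E_A-E_B)/X}+o(1)$.
\end{enumerate}
\end{theorem}

The proof gives nearly optimal strategies. In case (a), an even split suffices. In cases (b) and (c), team $A$ plays boldly when its current deficit $E_B-E_A$ exceeds roughly $\sigma^2/X$, and splits evenly otherwise.

\begin{theorem}\label{th:large}
Let $\gamma>1$.
\begin{enumerate}[\rm(a)]
\item As $m,n\to\infty$, at any relative rate, $V_{m,n}(x,y)$ converges uniformly to a limit in $[\e^{-\gamma y/x},\,1-\e^{-\gamma x/y}]$.
\item If $\gamma\ge\log_23$ and $x\le y$, then for all $m,n\ge1$ bold play is optimal for $A$, and
\begin{equation}\label{eq:partition}
V_{m,n}(x,y)=\min\left\{\prod_{j=1}^n\frac{x^\gamma}{x^\gamma+b_j^\gamma}\ :\ b_j\ge0,\ \sum_{j=1}^nb_j=y\right\}.
\end{equation}
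\end{enumerate}
\end{theorem}

\section{Probability inequalities}\label{se:ineq}

The statements in this section concern the Tullock game. The first says that extra strength improves the odds of winning the war at least as much as the odds of winning one duel.

\begin{proposition}\label{pr:odds}
For every $\gamma>0$ and $m,n\ge1$, the function
\[
x\mapsto x^{-\gamma}\,\frac{V_{m,n}(x,y)}{1-V_{m,n}(x,y)}
\]
is nondecreasing.
\end{proposition}

The second bounds what the stronger team obtains by risking part of its surplus.

\begin{proposition}\label{pr:surplus}
If $\gamma=1$, $m,n\ge1$, and $1\le z\le y$, then
\[
V_{m,n}(1,y)\le\frac{V_{m,n-1}(1,z)}{1+y-z}.
\]
\end{proposition}

The third limits the benefit of adapting. Put $\alpha=(x/m)^\gamma$ and $\beta=(y/n)^\gamma$. Let $\Gamma_m,\Gamma'_n$ be independent gamma variables with unit scale and shapes $m,n$. Then $\alpha\Gamma_m-\beta\Gamma'_n$ has mean $E_A-E_B$ and variance $\sigma^2$.

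\begin{proposition}\label{pr:adapt}
For $\gamma<1$ there is $m_0=m_0(\gamma)$ such that, for all $m\ge m_0$, $n\ge1$, and $K>0$,
\[
V_{m,n}(x,y)\le\PP(\alpha\Gamma_m+KX\ge\beta\Gamma'_n)+\e^{-K/2}.
\]
Team $B$ guarantees this bound by staking $y/n$ in every duel.
\end{proposition}

\begin{corollary}\label{co:ahead}
For $1/2\le\gamma<1$ there is a function $\omega$, with $\omega(K)\to0$ as $K\to\infty$, such that $V\ge1-\omega(K)$ at every live state with $E_A-E_B\ge K(X+Y)$.
\end{corollary}

\section{Proofs of the main results}\label{se:proofs}

We first prove the two theorems on general impact functions. We then prove the inequalities of Section~\ref{se:ineq}, and finally the theorems on the Tullock game.

\begin{proof}[Proof of Theorem~\ref{th:index}]
We use induction on $m+n$. For any number $v$,
\begin{equation}\label{eq:separate}
P(a,b)-v=\frac{f(a)g(b)}{f(a)+g(b)}\left[\frac{v^+(b)-v}{g(b)}-\frac{v-v^-(a)}{f(a)}\right].
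\end{equation}
If $B$ always plays boldly, $A$ has at most $m$ chances to win a duel, so its payoff is at most $mf(x)/g(y)$. This bound and its mirror image, applied to the smaller games, show that $v^-$ and $v^+$ are continuous up to $a=x$ and $b=y$. Also $v^-(0)\le v^+(0)$. This is trivial if $m=1$ or $n=1$, and otherwise $V_{m-1,n-1}(x,y)$ lies between the two.

For $\mu\ge0$ define
\[
L(\mu)=\max_{0\le a\le x}\{v^-(a)+\mu f(a)\},\qquad R(\mu)=\min_{0\le b\le y}\{v^+(b)-\mu g(b)\}.
\]
Both are continuous, $L$ is nondecreasing, and $R$ is nonincreasing. Moreover $L(0)=v^-(0)\le v^+(0)=R(0)$ and $L(1/f(x))\ge1\ge R(1/f(x))$. Choose $\mu$ with $L(\mu)=R(\mu)=:v$. Then
\begin{equation}\label{eq:between}
V_{m-1,n}(x,y)\le v\le V_{m,n-1}(x,y).
\end{equation}
The number $v$ is the minimum of $\max(L,R)$ over $[0,1/f(x)]$, so it is continuous in $(x,y)$.

If $L(\mu)$ is attained at some $a>0$, then this stake guarantees $v$, by \eqref{eq:separate}. If it is attained only at $a=0$, then $m\ge2$ and $v=V_{m-1,n}(x,y)$. In that case a stake that is optimal at $(m-1,n,x,y)$ guarantees $v$ in the present game as well, because an extra gladiator does not lower the continuation values. The same argument applies to $B$. So the stage game has a pure saddle point $(a^*,b^*)$ with value $v$.

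Choosing at each state the largest optimal stake, which is a Borel function of the state, gives optimal strategies by backward induction. Thus $V=v$. Monotonicity in $m,n$ is \eqref{eq:between}. Monotonicity in $x,y$ holds because a team with more strength can use the same stake and has better continuation values.

Finally, by \eqref{eq:separate} and the saddle inequalities, for all $a,b$,
\[
\frac{V-v^-(a)}{f(a)}\ge\frac{v^+(b^*)-V}{g(b^*)}=\frac{V-v^-(a^*)}{f(a^*)}\le\frac{v^+(b)-V}{g(b)}.
\]
This is \eqref{eq:index}, and $\lambda\ge0$ by monotonicity. Another use of \eqref{eq:separate} identifies the optimal stakes with the minimizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bold}]
(a) Taking $a=x$ and $b=y$ in \eqref{eq:index} gives ``$\le$'' in \eqref{eq:bold}. If $m=1$, then $v^-\equiv0$ and $\lambda=V/f(x)$. The case $n=1$ is symmetric. Now let $m,n\ge2$, argue by induction on $m+n$, and suppose that
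\[
V>\lambda f(x)\qquad\text{and}\qquad1-V>\lambda g(y).
\]
Let $a,b$ be optimal stakes. Then $a<x$ and $b<y$.

Consider the state $(m-1,n,x-a,y)$. Its value is $V^-=V-\lambda f(a)$. By superadditivity,
\[
V^->\lambda\big(f(x)-f(a)\big)\ge\lambda f(x-a),\qquad1-V^-\ge1-V>\lambda g(y).
\]
By the induction hypothesis its index $\lambda^-$ is strictly larger than $\lambda$. In the same way, the state $(m,n-1,x,y-b)$ has value $V^+=V+\lambda g(b)$ and index $\lambda^+>\lambda$.

Each of these states leads in one duel to $(m-1,n-1,x-a,y-b)$. Call its value $V^0$. Applying \eqref{eq:index} at the two states gives
\begin{align*}
V^0&\ge V^-+\lambda^-g(b)>V-\lambda f(a)+\lambda g(b),\\
V^0&\le V^+-\lambda^+f(a)<V+\lambda g(b)-\lambda f(a).
\end{align*}
This contradiction proves \eqref{eq:bold}. Bold play is optimal for $A$ exactly when $\lambda=V/f(x)$. By \eqref{eq:bold}, this means $V/f(x)\le(1-V)/g(y)$, that is, $V\le\pi$. The statement for $B$ is symmetric.

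(b) By symmetry assume $V\le\pi$. Then $V^A=V$ by (a). Also $\lambda=V/f(x)\le\pi/f(x)$, so \eqref{eq:index} gives
\[
v^-(a)\le\lambda\big(f(x)-f(a)\big)\le\frac{f(x)-f(a)}{f(x)+g(y)}.
\]
Substituting this into $P(a,y)$ yields $P(a,y)\le\pi$, with equality at $a=x$. Hence $V^B=\pi$.

The function $a^\gamma$ is superadditive for $\gamma\ge1$. For $\gamma<1$, consider the state $(2,2,1,1)$, whose value is $1/2$. If bold play were optimal for either team, then $\lambda=1/2$, and \eqref{eq:index} would give $V_{1,2}(\frac12,1)\le\frac12(1-2^{-\gamma})<\frac14$. But a lone gladiator of strength $1/2$ survives stakes $b_1+b_2\le1$ with probability
\[
\frac1{(1+(2b_1)^\gamma)(1+(2b_2)^\gamma)}\ge\frac14,
\]
by the arithmetic--geometric mean inequality and concavity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:odds}]
Note first that $0<V<1$ at live states, as is seen from bold play. Fix $t\ge1$, and put $\kappa=t^\gamma$, $\ell(v)=1+(\kappa-1)v$, and $h(v)=\kappa v/\ell(v)$. The increasing map $h$ multiplies odds by $\kappa$. We use the following form of the inequality of Moore and Shannon (1956): for $q\in[0,1]$, $0\le v_0\le v_1\le1$, and $v=qv_1+(1-q)v_0$,
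\begin{equation}\label{eq:MS}
h(q)h(v_1)+(1-h(q))h(v_0)\ge h(v).
\end{equation}
To check it, subtract $h(v_0)$ from both sides and use $h(v)-h(v_0)=\kappa(v-v_0)/(\ell(v)\ell(v_0))$. The claim reduces to $\kappa\ell(v)\ge\ell(q)\ell(v_1)$. This holds because
\[
\kappa\ell(v)\ge\kappa q\,\ell(v_1)+(1-q)\kappa\ge\big(\kappa q+1-q\big)\ell(v_1).
\]

We show that $V_{m,n}(tx,y)\ge h(V_{m,n}(x,y))$ by induction on $m+n$. Let $a$ be optimal at $(m,n,x,y)$, and let $A$ stake $ta$ at $(m,n,tx,y)$. Against any $b$, the probability of winning the duel changes from some $q$ to $h(q)$. The continuation values are at least $h(v^+(b))$ and $h(v^-(a))$. By \eqref{eq:MS} the payoff is at least $h(P(a,b))\ge h(V_{m,n}(x,y))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:surplus}]
For $z=y$ this is monotonicity in $n$. Otherwise let $B$ stake $b=y-z$, put $v=V_{m,n-1}(1,z)$, and use induction on $m$. If $A$ loses a stake $a$, the new value is either $0$ or
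\[
V_{m-1,n}\Big(1,\frac y{1-a}\Big)\le\frac{v}{1+y/(1-a)-z}=\frac{(1-a)v}{1+b+a(z-1)}\le\frac{(1-a)v}{1+b}.
\]
Therefore
\[
P(a,b)\le\frac v{a+b}\left(a+\frac{b(1-a)}{1+b}\right)=\frac v{1+b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:adapt}]
Put $\theta=m^{-\gamma}/2$. We claim that for large $m$,
\begin{equation}\label{eq:drift}
1-\e^{-\theta\gamma(u-1)}-\theta(u^\gamma-1)\ge0,\qquad0\le u\le m.
\end{equation}
The left side vanishes at $u=1$. Its derivative has the sign of $(1-\gamma)\log u-\theta\gamma(u-1)$. This concave function vanishes at $1$ and has positive slope there once $\theta\gamma<1-\gamma$. So the left side of \eqref{eq:drift} decreases on $[0,1]$, and on $[1,\infty)$ it first increases and then decreases. At $u=m$ it tends to $1/2$, which proves the claim.

Let $B$ always stake $y/n$, and let $A$ use any strategy. Realize the game in continuous time, with a gladiator of stake $a$ dying at rate $a^{-\gamma}$. This reproduces the probabilities of all duels. The lifetimes of $B$'s gladiators are independent exponentials with sum $\beta\Gamma'_n$.

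The deaths in team $A$ can be generated by an independent unit Poisson process $N$, whose clock $r$ runs at speed $a^{-\gamma}$. Let $\Gamma_m$ be its $m$th point. Write the stake in force just before clock time $r$ as $u_rx/m$, with $u_r=0$ after the war is over. Then $0\le u_r\le m$. The process $u$ is predictable once $B$'s lifetimes and $A$'s randomization are included in the initial information.

The war lasts for the real time $\tau=\alpha\int_0^{\Gamma_m}u_r^\gamma\,dr$, and $\tau=\beta\Gamma'_n$ if $A$ wins. The stakes lost by $A$ total at most $x$, so $\int_0^{\Gamma_m}(u_r-1)\,dN_r\le0$. By \eqref{eq:drift},
\[
\exp\left\{\theta\int_0^t(u_r^\gamma-1)\,dr-\theta\gamma\int_0^t(u_r-1)\,dN_r\right\}
\]
is a nonnegative supermartingale. Stopping it at $\Gamma_m$ gives $\EE\exp\{\theta(\tau/\alpha-\Gamma_m)\}\le1$. Since $X=\alpha m^\gamma$, Markov's inequality yields $\PP(\tau>\alpha\Gamma_m+KX)\le\e^{-K/2}$.
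\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ahead}]
Replace $n$ by $\max(n,m_0)$. This does not raise $V$, and leaves $E_A-E_B\ge K'(X+Y)$ with $K'=K-m_0$. Apply Proposition~\ref{pr:adapt} with the teams exchanged and constant $K'/2$. Since $\sigma\le X+Y$ for $\gamma\ge1/2$, Chebyshev's inequality gives $1-V\le4/K'^2+\e^{-K'/4}$ whenever $K'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Take $x=1$. Define $p_0=0$ and
\[
p_m=(1-p)\exp\Big(\frac{2p-1}{1-p}\Big),\qquad\text{where }p=p_{m-1}.
\]
If $0\le p\le1/2$, then $w=(1-2p)/(1-p)$ lies in $[0,1]$, and $p=(1-w)/(2-w)$, $p_m=\e^{-w}/(2-w)$. The bounds $1-w+w^2/3\le\e^{-w}\le1-w/2$ give
\[
p+\tfrac43(\tfrac12-p)^2\le p_m\le\tfrac12.
\]
By induction $0\le\frac12-p_m\le3/(4m+6)$.

\emph{Lower bound.} With $p=p_{m-1}$ and $y_0=p/(1-p)\le1$, let
\[
h_m(y)=\begin{cases}1-(1-p)y,&0\le y\le y_0,\\(1-p)\e^{y_0-y},&y\ge y_0.\end{cases}
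\]
This function is convex and continuously differentiable, and $h_m(y)=p_m\e^{1-y}$ for $y\ge1$. We prove $V_{m,n}(1,y)\ge h_m(y)$ by induction on $m$ and, for fixed $m$, on $n$. The cases $n=0$ and $y=0$ are trivial.

The outer induction gives $V_{m-1,n}(1,1)\ge p$. For $y\le y_0$, Proposition~\ref{pr:surplus} with the teams exchanged gives
\[
1-V_{m,n}(1,y)\le y\big(1-V_{m-1,n}(1,1)\big)\le(1-p)y.
\]
For $y\ge y_0$ we have $h_m'(y)=-h_m(y)$, so $h_m(y-b)\ge(1+b)h_m(y)$ by convexity. Hence bold play guarantees $\inf_bh_m(y-b)/(1+b)\ge h_m(y)$. We conclude that
\begin{equation}\label{eq:lower}
V_{m,n}(1,y)\ge p_m\e^{1-y},\qquad y\ge1.
\end{equation}

\emph{Upper bound.} We may assume $n\ge4$. Let $k=\lfloor n/2\rfloor$ and $t=y-1\ge0$. Apply Proposition~\ref{pr:surplus} $k$ times with steps $t/k$, and then \eqref{eq:lower} to team $B$:
\[
V_{m,n}(1,y)\le(1+t/k)^{-k}\,V_{m,n-k}(1,1)\le(1+t/k)^{-k}(1-p_{n-k}).
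\]
Finally,
\[
(1+t/k)^{-k}-\e^{-t}\le(1+t/k)^{-k}\frac{t^2}{2k}\le\frac1{k-1},
\]
where the last step keeps only the quadratic term of $(1+t/k)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Let $\gamma<1/2$. Then $\sigma/X\ge m^{1/2-\gamma}$ and $\sigma/Y\ge n^{1/2-\gamma}$ tend to infinity, so $H_{X,Y,\sigma^2}(\sigma z)\to\Phi(z)$ uniformly. Take $K=m^{(1/2-\gamma)/2}$ in Proposition~\ref{pr:adapt}. Since $KX/\sigma\to0$, the central limit theorem gives $V\le\Phi((E_A-E_B)/\sigma)+o(1)$. Exchanging the teams gives the reverse inequality.

Now let $1/2\le\gamma<1$, and normalize $X+Y=1$. Put $\chi=1$ if $\gamma=1/2$ and $\chi=0$ otherwise, and let $\nu=\chi(X^2+Y^2)$. Then $\sigma^2-\nu\to0$. Passing to a subsequence, assume that $X$ converges in $(0,1)$ and that $E_A-E_B\to d$. If $d=\pm\infty$, Corollary~\ref{co:ahead} applies to one of the teams and gives the result.

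So let $d$ be finite. Then $m$ and $n$ have the same order, $\alpha$ and $\beta$ have order $m^{-\gamma}$, and $E_A,E_B\to\infty$. By symmetry it suffices to prove $V\ge H_{X,Y,\nu}(d)-o(1)$. We do so by constructing a strategy for $A$.

\medskip\noindent\emph{Step 1: the strategy.} Fix $\varepsilon\in(0,1/2)$, and put
\[
\bar Y=(1+2\varepsilon)^\gamma Y,\qquad\varphi=H_{X,\bar Y,\nu},\qquad z_*=-\nu/X.
\]
From \eqref{eq:huber} we obtain
\begin{align}
&\varphi(z)=X\varphi'(z)\ \text{ and }\ \varphi''(z)>0&&\text{for }z<z_*,\label{eq:P1}\\
&\nu\varphi''(z)+z\varphi'(z)\ge0&&\text{for }z\ge z_*,\label{eq:P2}\\
&\varphi(z+w)-\varphi(z)\ge\bar Y\varphi'(z)(1-\e^{-w/\bar Y})&&\text{for }w\ge0.\label{eq:P3}
\end{align}
Terms multiplied by $\nu=0$ or $\chi=0$ are understood to vanish.

Unprimed symbols refer to the initial state. Team $A$ will either play boldly or stake $x/m$, so every live state reached has the form $(sm,n',sx,y')$. At such a state define
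\[
T=E_B\Big((1-\gamma)\frac{n'}n+\gamma\frac{y'}y\Big),\qquad D=sE_A-T,\qquad z=\frac{D-\varepsilon}{s^\gamma}.
\]
By the arithmetic--geometric mean inequality $T\ge(n')^{1-\gamma}(y')^\gamma$. So $D$ is at most the current lead of $A$, with equality initially. \emph{Team $A$ plays boldly if $z<z_*$, and stakes $x/m$ otherwise.} Team $B$ plays optimally.

Fix a constant $K\ge|d|+\sup|z_*|+2$, and define $s_0$ by $s_0^\gamma=\varepsilon/(2K)$. Stop when the war ends, or as soon as
\[
\text{(i) }z>K,\qquad\text{(ii) }s<s_0,\qquad\text{or}\qquad\text{(iii) }y'>(1+\varepsilon)sy.
\]
A loss by $B$ increases $z$. A loss of the stake $x/m$ occurs only when $z\ge z_*$, and changes $z$ by $o(1)$. Hence $z\ge-K$ at all live states up to and including the stopping time.

Let $W=\varphi(z)$ at live states, and let $W$ be the payoff of $A$ once the war is over. In what follows, positive constants and error terms may depend on $\gamma,\varepsilon,K$ and the limit of $X$, but are uniform over states before stopping.

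\medskip\noindent\emph{Step 2: one duel.} For $t=O(m^{-\gamma})$,
\begin{equation}\label{eq:taylor}
\varphi(z+t)-\varphi(z)=\varphi'(z)t+\tfrac\chi2\varphi''(z)t^2+o(1/m).
\end{equation}
Indeed, $\varphi'$ is Lipschitz and $t^2=o(1/m)$ if $\gamma>1/2$, while $\varphi''$ is Lipschitz if $\gamma=1/2$. Put
\[
\Lambda_0=\frac{\varphi'(z)}{s^\gamma},\qquad\Lambda=\Lambda_0+\frac{\chi\beta\varphi''(z)}{2s^{2\gamma}}.
\]
Then $\Lambda_0$ is bounded away from zero and $\Lambda/\Lambda_0\to1$. We claim that the change $\Delta W$ satisfies
\begin{align}
\Delta W&\ge-\Lambda a^\gamma-o(1/m)&&\text{if $A$ loses its stake }a,\label{eq:Aloss}\\
\Delta W&\ge\Lambda b^\gamma+c\beta(1-u)_+^2-o(1/m)&&\text{if $B$ loses its stake }b=uy/n,\label{eq:Bloss}
\end{align}
for some $c>0$.

If $A$ is bold, then $a=sx$, and \eqref{eq:P1} gives $\Delta W=-\varphi(z)=-\Lambda_0a^\gamma\ge-\Lambda a^\gamma$. Otherwise $a^\gamma=\alpha$, and $z$ changes by $-\alpha/s^\gamma+\gamma z/(ms)+o(1/m)$. By \eqref{eq:taylor},
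\[
\Delta W+\Lambda\alpha=\frac{\gamma z\varphi'(z)}{ms}+\frac{\chi\,\alpha(\alpha+\beta)\varphi''(z)}{2s^{2\gamma}}+o(1/m).
\]
If $\gamma=1/2$, then $m\alpha(\alpha+\beta)=X^2+Y^2E_A/E_B=\nu+o(1)$. So in both cases the right side is $\gamma(z\varphi'+\nu\varphi'')/(ms)+o(1/m)$, and \eqref{eq:P2} proves \eqref{eq:Aloss}.

If $B$ loses, then $\Delta W\ge\varphi(z+w)-\varphi(z)$, where $w=\beta(1-\gamma+\gamma u)/s^\gamma$. This includes the case in which $B$ is eliminated. Since (iii) has not occurred,
\[
v:=\frac{b^\gamma}{s^\gamma\bar Y}\le v_0:=\Big(\frac{1+\varepsilon}{1+2\varepsilon}\Big)^\gamma<1.
\]
Choose $M$ with $1-\e^{-Mv_0}>v_0$. Then choose $u_0\ge1$ such that $1-\gamma+\gamma u\ge Mu^\gamma$ for $u>u_0$.

For $u>u_0$ we have $w/\bar Y\ge Mv$. By \eqref{eq:P3} and the concavity of $1-\e^{-Mv}$,
\[
\Delta W\ge\frac{1-\e^{-Mv_0}}{v_0}\,\Lambda_0b^\gamma\ge\Lambda b^\gamma
\]
for large $m$. For $u\le u_0$ we use \eqref{eq:taylor}. On $[0,u_0]$ we have $1-\gamma+\gamma u-u^\gamma\ge c_1(u-1)^2$ and $|(1-\gamma+\gamma u)^2-u^\gamma|\le C|u-1|$. As $b^\gamma=\beta u^\gamma$, it follows that
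\[
\Delta W-\Lambda b^\gamma\ge2c\beta(u-1)^2-C'\beta^2|u-1|-o(1/m)\ge c\beta(u-1)^2-C''\beta^3-o(1/m).
\]
Since $\beta^3=o(1/m)$, this proves \eqref{eq:Bloss}.

\medskip\noindent\emph{Step 3: summation.} The two outcomes of a duel have probabilities proportional to $b^\gamma$ and $a^\gamma$. Thus the terms containing $\Lambda$ in \eqref{eq:Aloss} and \eqref{eq:Bloss} cancel in expectation. There are $O(m)$ duels. If $u_jy/n$ denote the stakes lost by $B$ before stopping, then
\begin{equation}\label{eq:sum}
1\ge\EE W_{\rm stop}\ge\varphi(d-\varepsilon)+c\beta\,\EE\sum_j(1-u_j)_+^2-o(1).
\end{equation}

Suppose we stop at a live state because of (i) or (ii). Then $D\ge Ks^\gamma$. This is clear under (i), and under (ii) it follows from $D\ge\varepsilon-Ks_0^\gamma=Ks_0^\gamma$. Since (iii) failed one duel earlier, $y'\le3sy$, so $(sx)^\gamma+(y')^\gamma\le3s^\gamma$. By Corollary~\ref{co:ahead} the value of this state is at least $1-\omega(K/3)$.

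Suppose instead that only (iii) holds. From $z\ge-K$ we get $T/E_B\le s+o(1)$. Therefore
\[
\frac{1-\gamma}n\sum_j(1-u_j)=(1-\gamma)\Big(\frac{y'}y-\frac{n'}n\Big)=\frac{y'}y-\frac T{E_B}\ge\varepsilon s_0-o(1).
\]
By the Cauchy--Schwarz inequality, $\beta\sum_j(1-u_j)_+^2\ge(\varepsilon s_0/2)^2E_B$, which tends to infinity. By \eqref{eq:sum} this event has probability $o(1)$.

Since $B$ plays optimally, the value of the current state is a supermartingale. Hence
\[
V\ge\EE W_{\rm stop}-\omega(K/3)-o(1)\ge\varphi(d-\varepsilon)-\omega(K/3)-o(1).
\]
Let $m\to\infty$, then $K\to\infty$, and then $\varepsilon\to0$. The formula in (c) is $H_{X,Y,0}$ written out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
If $A$ always plays boldly, it wins with probability at least the right side of \eqref{eq:partition}. Since $1+t^\gamma\le\e^{\gamma t}$, this and its mirror image give
\begin{equation}\label{eq:tails}
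\e^{-\gamma y/x}\le V_{m,n}(x,y)\le1-\e^{-\gamma x/y}.
\end{equation}

(a) We first bound optimal stakes from below. Let $a=tx$ be optimal. Monotonicity in $m$ and Proposition~\ref{pr:odds} show that $v^-(a)\le\kappa V/(1-V+\kappa V)$, with $\kappa=(1-t)^\gamma\le1-t$. Therefore
\[
V(1-V)t\le V-v^-(a)=\lambda a^\gamma\le Vt^\gamma,
\]
so $t^{\gamma-1}\ge1-V$. The same holds for $B$. By \eqref{eq:tails}, whenever $x/y\in[1/M,M]$, each optimal stake is at least the fraction $\delta=\e^{-\gamma M/(\gamma-1)}$ of the team's strength.

Let $m,n,m',n'\ge N$, and run the games started at $(m,n,x,y)$ and $(m',n',x,y)$ with the same stakes and outcomes. Let $A$ use stakes optimal in the first game, and $B$ stakes optimal in the second. The first value minus the second is then a submartingale. Stop after $N-1$ duels, or when the ratio of strengths leaves $[1/M,M]$, which includes the loss of all strength. In the latter case the two values differ by at most $\gamma/M$, by \eqref{eq:tails}.

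Before stopping, $A$ loses each duel with probability at least $\delta'=\delta^\gamma/(M^\gamma+\delta^\gamma)$. Each such loss multiplies the ratio by at most $1-\delta$. So some number $k=k(M)$ of consecutive losses forces an exit, and
\[
V_{m,n}(x,y)-V_{m',n'}(x,y)\le\frac\gamma M+(1-\delta'^{\,k})^{\lfloor(N-1)/k\rfloor}.
\]
Letting $N\to\infty$ and then $M\to\infty$ proves the uniform Cauchy property.

(b) For $0<b\le c\le1$ we have $(1+c/b)^\gamma-(c/b)^\gamma\ge2^\gamma-1\ge2$. Hence $(b+c)^\gamma\ge c^\gamma+2b^\gamma$, and
\begin{equation}\label{eq:merge}
1+(b+c)^\gamma\ge(1+b^\gamma)(1+c^\gamma).
\end{equation}
Let $x\le y$, and let $B$ always play boldly. By repeated use of \eqref{eq:merge}, it survives any stakes $a_i$ with $\sum a_i\le x$ with probability
\[
\prod_i\big(1+(a_i/y)^\gamma\big)^{-1}\ge\big(1+(x/y)^\gamma\big)^{-1}=1-\pi.
\]
Thus $V\le\pi$, and bold play is optimal for $A$ by Theorem~\ref{th:bold}. In particular,
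\begin{equation}\label{eq:step}
V_{m,n}(x,y)\le\frac{x^\gamma}{x^\gamma+b^\gamma}\,V_{m,n-1}(x,y-b),\qquad x\le y,\quad0<b\le y.
\end{equation}

Take a minimizer in \eqref{eq:partition} and discard its zero parts. By \eqref{eq:merge}, merging two parts smaller than $x$ does not increase the product. So we may assume that some part is at least $x$, and we place it last. Team $B$ then has strength at least $x$ before each of these stakes. Iterating \eqref{eq:step} gives ``$\le$'' in \eqref{eq:partition}. The reverse inequality was noted at the start of the proof.
\end{proof}

\section{Monotonicity results}\label{se:mono}

The states at which a team should risk everything form a monotone region.

\begin{corollary}
In the Tullock game with $\gamma\ge1$ there are thresholds $\rho_{m,n}\in[0,\infty]$ such that bold play is optimal for $A$ if and only if $x/y\le\rho_{m,n}$. They are nonincreasing in $m$ and nondecreasing in $n$, and $\rho_{m,n}\ge1$ for $m\le n$. Thus a team that has neither more gladiators nor more strength than its opponent can always optimally stake everything.
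\end{corollary}

\begin{proof}
By Theorem~\ref{th:bold}, bold play is optimal for $A$ exactly when $(y/x)^\gamma V/(1-V)\le1$. By Proposition~\ref{pr:odds} the left side is nondecreasing in $x/y$. By Theorem~\ref{th:index} it is continuous, nondecreasing in $m$, and nonincreasing in $n$. It equals $1$ when $m=n$ and $x=y$.
\end{proof}

\section{Comments and extensions}\label{se:comments}

The right to reallocate changes both play and payoffs. Let $\gamma=1$. Two identical teams split evenly in the static game, whereas in the dynamic game bold play is optimal for both. If $y/x>1.2565$, with $m$ fixed and $n\to\infty$, the static winning probability of $A$ tends to $\e^{-y/x}$ (Rinott, Scarsini, and Yu 2012, Theorems~3.1(d) and~3.2). By Theorem~\ref{th:one}, the dynamic probability for large teams is greater by the factor $\e/2\approx1.36$, although both coaches can adapt. The weaker team gains because, once it has fought its way back to parity, it can stop risking everything.

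The transition at $\gamma=1/2$ compares two scales. Under an even split, the total lifetime of team $A$ fluctuates by about $m^{1/2-\gamma}X$. A single bold gladiator survives for a time of order $X$, at no cost if he is withdrawn before he dies. The larger of these scales determines the shape of the value.

Three questions are not settled here. For $1<\gamma<\log_23$ we have the recursion of Theorem~\ref{th:bold} and the existence of a limit, but no closed form for that limit. We do not solve the static game for general $\gamma$. Finally, one may require a gladiator to keep, until he dies, the strength with which he entered the arena. A bold stake then cannot be withdrawn, and our arguments do not cover this intermediate model.

\begin{thebibliography}{99}
\bibitem{ACI} Anbarci, N., Cingiz, K., and Ismail, M.~S. (2023). Proportional resource allocation in dynamic $n$-player Blotto games. \emph{Math. Social Sci.} 125, 94--100.
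\bibitem{Bor} Borel, E. (1921). La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique. \emph{C. R. Acad. Sci. Paris} 173, 1304--1308.
\bibitem{Che} Chen, M.-R. (2012). Nash equilibriums in two-person red-and-black games. \emph{Probab. Engrg. Inform. Sci.} 26.
\bibitem{DS} Dubins, L.~E. and Savage, L.~J. (1965). \emph{How to Gamble If You Must}. McGraw-Hill, New York.
\bibitem{GW} Gross, O. and Wagner, R. (1950). A continuous Colonel Blotto game. RAND Memorandum RM-408.
\bibitem{Hub} Huber, P.~J. (1964). Robust estimation of a location parameter. \emph{Ann. Math. Statist.} 35, 73--101.
\bibitem{KLN} Kaminsky, K.~S., Luks, E.~M., and Nelson, P.~I. (1984). Strategy, nontransitive dominance and the exponential distribution. \emph{Austral. J. Statist.} 26, 111--118.
\bibitem{Klu} Klumpp, T. (2021). Colonel Blotto's tug of war. Working Paper 2021-03, University of Alberta.
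\bibitem{KKS} Klumpp, T., Konrad, K.~A., and Solomon, A. (2019). The dynamics of majoritarian Blotto games. \emph{Games Econom. Behav.} 117, 402--419.
\bibitem{Kon} Konrad, K.~A. (2018). Budget and effort choice in sequential Colonel Blotto campaigns. \emph{CESifo Econom. Stud.} 64, 555--576.
\bibitem{MS} Moore, E.~F. and Shannon, C.~E. (1956). Reliable circuits using less reliable relays. \emph{J. Franklin Inst.} 262, 191--208.
\bibitem{Pon} Pontiggia, L. (2005). Two-person red-and-black with bet-dependent win probabilities. \emph{Adv. in Appl. Probab.} 37, 75--89.
\bibitem{RSY} Rinott, Y., Scarsini, M., and Yu, Y. (2012). A Colonel Blotto gladiator game. \emph{Math. Oper. Res.} 37, 574--590. arXiv:1205.5788.
\bibitem{Rob} Roberson, B. (2006). The Colonel Blotto game. \emph{Econom. Theory} 29, 1--24.
\bibitem{Sec} Secchi, P. (1997). Two-person red-and-black stochastic games. \emph{J. Appl. Probab.} 34, 107--126.
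\bibitem{Tul} Tullock, G. (1980). Efficient rent seeking. In \emph{Toward a Theory of the Rent-Seeking Society}, 97--112. Texas A\&M University Press.
\end{thebibliography}

\end{document}
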